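\documentclass[prb,aps,twocolumn,floatfix]{revtex4}
\usepackage{amsmath,amsfonts}
\newcommand{\vect}[1]{\boldsymbol{#1}}

\begin{document}
\title{Exact stability criterion for spin and pair density wave glasses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Impurities destroy the long range order of an incommensurate Spin Density Wave (SDW) or Pair Density Wave (PDW). Mross and Senthil argued that weak disorder can leave behind a glass with spin nematic or charge-$4e$ superconducting order. We obtain exact results for the lattice form of their elastic model with XY spins. Suppose that the impurities act as random forces and that the spin stiffness $K_s$ exceeds the charge stiffness $K_c$. We prove that the nematic correlations are then at least those of a \emph{clean} XY model of stiffness $K_s-K_c$, for every realization of the forces, at every temperature and in every dimension. The glass thus requires neither weak disorder nor a Bragg glass, and the threshold $K_s=K_c$ is sharp. With random fields, which pin the stripes, we prove nematic order in the ground state of anisotropic magnets, and in a window of temperatures for isotropic systems in three dimensions. We also prove that without anisotropy any pinning, however weak, puts a nonzero density of half vortices into the ground state. The pinned PDW therefore breaks time reversal at zero temperature, contrary to the original proposal.
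\end{abstract}
\maketitle

\section{Introduction}

A striped magnet or superconductor breaks two continuous symmetries. It chooses the position of the stripes, and it chooses a spin axis or a superconducting phase\cite{review}. Non-magnetic impurities couple to the first choice and randomize it below four dimensions\cite{larkin,imryma}. They reach the second only through topological defects, because an elementary dislocation of the stripes carries half a vortex. The fate of the magnetism or superconductivity depends on whether disorder makes these defects proliferate.

Berg \emph{et al.}\cite{bfk,bfkt} proposed that a disordered PDW contains frozen half vortices and breaks time reversal. Mross and Senthil\cite{ms} identified an alternative, the SDW or PDW glass. There the density wave is disordered but half vortices are absent, so that spin nematic or charge-$4e$ order survives. In three dimensions their argument rests on the Bragg glass\cite{gld}, which has no large dislocation loops. In two dimensions it rests on estimates of the scales at which single and double dislocations first appear, supported by simulations. Both arguments are heuristic and assume weak disorder. Later work has studied disordered stripes in the context of the cuprates\cite{chan,strange}, and has found charge-$2e$ superconductivity for dilute PDW puddles in a metal\cite{maymann}. To our knowledge there has been no proof that the glass exists, and no exact condition for its stability.

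Here we supply both for disorder that acts as a random force on the stripes. This includes the effective model on which the estimates of Ref.~\onlinecite{ms} are based. If $K_s>K_c$, no such disorder can reduce the nematic correlations below those of a clean system with stiffness $K_s-K_c$. The forces may be arbitrarily strong and arbitrarily correlated, and double dislocations may be dense. For $K_s<K_c$ the statement is false.

We then treat random fields without approximation. We prove nematic order in two regimes, and we show that the predicted time reversal symmetry of the PDW glass fails at zero temperature. We do not settle whether nematic order survives at the lowest temperatures when the system is both pinned and exactly isotropic.

\section{SDW and PDW: Lattice variables and half vortices}

We consider a unidirectional order parameter
\begin{equation}
\Delta(\vect r)\propto\cos(\vect Q\cdot\vect r+\theta)\,e^{i\phi}.
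\end{equation}
It is the pair field of a PDW, or $S^x+iS^y$ for an easy-plane SDW. Its components at $\pm\vect Q$ are $e^{i(\phi\pm\theta)}$, and the accompanying charge density wave (CDW) is $e^{2i\theta}$. The composite $e^{2i\phi}$ is the spin nematic or charge-$4e$ order parameter. We call it nematic in both cases.

We place angles $\theta_r,\phi_r\in[0,2\pi)$ on the $N=L^d$ sites of a cubic box, $d\geq2$, with free boundaries unless stated otherwise. Defects are described in the Villain form\cite{villain}. Each oriented link $e=(r,r')$ carries integers $a_e,b_e$ \emph{of equal parity}, and the gradients are
\begin{equation}
x_e=\theta_{r'}-\theta_r-\pi a_e,\qquad y_e=\phi_{r'}-\phi_r-\pi b_e .
\end{equation}
Around a plaquette the circulations of $x$ and $y$ are either both even or both odd multiples of $\pi$. This is the known defect structure\cite{ks,at,bfk4e}. Even circulations describe double dislocations and ordinary vortices. Odd ones describe a single dislocation bound to a half vortex, and we then say that the plaquette holds a half vortex. In a PDW, $y_e$ is proportional to the supercurrent.

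The correlation functions of interest are
\begin{align}
C_\text{nem}(r,r')&=\langle\cos(2\phi_r-2\phi_{r'})\rangle,\\
C_{\vect Q}(r,r')&=\langle e^{i(\phi_r+\theta_r)}e^{-i(\phi_{r'}+\theta_{r'})}\rangle .
\end{align}
Brackets denote the thermal average at temperature $T=1/\beta$ in one sample, and an overline denotes the disorder average.

\section{Impurities: Model and reference system}
\label{sec.model}

The Hamiltonian is
\begin{align}
H=&\sum_e\Big[\frac{K_c}{2}(x_e-f_e)^2+\frac{K_s}{2}y_e^2\Big]\nonumber\\
&+v\sum_r[1-\cos(2\theta_r-\alpha_r)]\nonumber\\
&+h\sum_r[1-\cos 2p\phi_r],\label{eq.H}
\end{align}
with $K_c,K_s>0$ and $v,h\geq0$. The first two lines are the elastic model of Ref.~\onlinecite{ms}. The random force $f_e$ comes from the long wavelength part of the impurity potential. The random field $ve^{i\alpha_r}$ comes from the part near $2\vect Q$ and pins the stripes. The last line allows for a crystal anisotropy with $p$ equivalent easy axes. For a PDW or an isotropic easy-plane magnet $h=0$, and we then set $p=1$.

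Most of our results hold for arbitrary $f$ and $\alpha$. Where a distribution is needed we use the \emph{standard ensemble}: all variables are independent, $f_e$ is a centered Gaussian of variance $D$, and $\alpha_r$ is uniform.

Strong forces certainly destroy the density wave. Appendix~\ref{app.decay} shows that in the standard ensemble, for $d=2,3$ and $D\geq5$,
\begin{equation}
|\overline{C_{\vect Q}(r,r')}|\leq Ce^{-|r-r'|/\xi},\label{eq.decay}
\end{equation}
where $C$ and $\xi$ do not depend on $L$, $T$ or the couplings. The CDW correlations obey the same bound. There are then no Bragg peaks, not even algebraic ones.

We will compare Eq.~(\ref{eq.H}) with the clean reference system
\begin{equation}
H^0_K=\frac K2\sum_e y_e^2,
\end{equation}
in which the $b_e$ are unrestricted integers. Its averages are written $\langle\cdot\rangle^0_K$. This is the ordinary Villain model for the angle $2\phi$, with coupling $K/4$. It is known rigorously that there are critical values $t_d>0$ such that, for $T<t_dK/4$ and $L\to\infty$,
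\begin{equation}
\langle\cos(2\phi_r-2\phi_{r'})\rangle^0_K\geq
\begin{cases}c/|r-r'|,&d=2,\\ c,&d=3,\end{cases}\label{eq.clean}
\end{equation}
with $c>0$. See Refs.~\onlinecite{fs81,ahps} for $d=2$, Refs.~\onlinecite{fs82,gs} for $d=3$, and Sec.~1.1 of Ref.~\onlinecite{deg} for a summary.

\section{SDW and PDW glasses at zero temperature}
\label{sec.zero}

We begin with ground states. \emph{If}
\begin{equation}
K_s>pK_c\quad\text{and}\quad ph\geq v,\label{eq.cond}
\end{equation}
\emph{then for any $f$ and $\alpha$ every ground state has $y_e=0$ on all links.} For an isotropic system with random forces only, the condition is $K_s>K_c$.

The proof transfers any distortion of $\phi$ to $\theta$, where it is cheaper. Take $p=1$ first. Given a configuration, form two new ones with
\begin{equation}
\theta'=\theta\pm\phi,\quad a'=a\pm b,\quad \phi'=0,\quad b'=0 .
\end{equation}
Both are allowed because $a\pm b$ is even. They have $x'=x\pm y$ and $y'=0$. Call their energies $H^\pm$. As in Mermin--Wagner arguments\cite{pfister}, terms odd in the shift cancel in the average, and we find the identity
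\begin{align}
H=&\frac{H^++H^-}{2}+\frac{K_s-K_c}{2}\sum_ey_e^2\nonumber\\
&+\sum_r(1-\cos2\phi_r)\,[h-v\cos(2\theta_r-\alpha_r)].\label{eq.id}
\end{align}
Under condition (\ref{eq.cond}) the last two terms are nonnegative. A ground state has $H\leq H^\pm$, so both must vanish and $y=0$.

For general $p$ we define continuous functions $g_k(\phi)$, $k=1,\dots,p$, with $g_k(0)=0$. The slope of $g_k$ is $p$ when $\phi$ modulo $\pi$ lies between $(k-1)\pi/p$ and $k\pi/p$, and zero elsewhere. Then $g_k(\phi+\pi)=g_k(\phi)+\pi$, and
\begin{equation}
\sum_kg_k=p\phi,\qquad\sum_k(1-\cos2g_k)=1-\cos2p\phi .
\end{equation}
We now use the $2p$ configurations $\theta'=\theta\pm g_k(\phi)$, with $a',\phi',b'$ as before. They have $x'_e=x_e\pm y_{k,e}$, where $y_{k,e}=g_k(\phi_r+y_e)-g_k(\phi_r)$. The $y_{k,e}$ have a common sign and add up to $py_e$, so $\sum_ky_{k,e}^2\leq p^2y_e^2$. The mean $H'$ of the $2p$ energies therefore obeys
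\begin{align}
H-H'\geq&\frac{K_s-pK_c}{2}\sum_ey_e^2\nonumber\\
&+\Big(h-\frac vp\Big)\sum_r(1-\cos2p\phi_r),
\end{align}
and the conclusion follows as before.

When $y=0$ there are no half vortices and $e^{2i\phi}$ is the same on all sites. The moments are frozen along a common axis, while for $D\geq5$ the density wave correlations decay exponentially by Eq.~(\ref{eq.decay}). These are the defining properties of the SDW glass. The axis is chosen spontaneously if $h=0$ or $p\geq2$. For instance, a tetragonal magnet ($p=2$) with $K_s>2K_c$ has such a ground state for all pinning strengths up to $v=2h$.

In the isotropic case the threshold $K_s=K_c$ cannot be lowered. Consider one plaquette with $h=0$, $\alpha=0$, and $f=\pi$ on one link and zero on the others. Without a half vortex, the circulation of $x-f$ is an odd multiple of $\pi$, and the energy is at least $\pi^2K_c/8$. With a half vortex we can take $\theta=0$, $x=f$ and $y=\pm\pi/4$ around the plaquette, at energy $\pi^2K_s/8$. For $K_s<K_c$ the half vortex wins, and $C_\text{nem}=-1$ across the diagonal. Section~\ref{sec.pin} extends this to large random samples.

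\section{SDW and PDW glasses in 2d and 3d}
\label{sec.main}

We now state our main result. \emph{Let $K=K_s-K_c>0$, and let either $v=h=0$, or $p=1$ and $h\geq v$. Then for any $f$, $\alpha$, $T>0$ and real coefficients $c_e$,}
\begin{equation}
\Big\langle\cos\sum_ec_ey_e\Big\rangle\geq\Big\langle\cos\sum_ec_ey_e\Big\rangle^0_{K}.\label{eq.main}
\end{equation}
The proof is in Appendix~\ref{app.main}. It applies to any finite connected graph, and to couplings that vary in space provided the conditions hold on each link and site.

The mechanism is visible in the variables $\theta^\pm=\theta\pm\phi$, whose gradients are $x^\pm=x\pm y$. The energy of a link is
\begin{equation}
\frac{K_c}{4}\sum_\pm(x^\pm_e-f_e)^2+\frac K8(x_e^+-x_e^-)^2 .\label{eq.replica}
\end{equation}
The first term describes two XY models with random phase shifts. The shifts are \emph{identical} in the two, because time reversal relates the components at $\vect Q$ and $-\vect Q$. The nematic order parameter $e^{i(\theta^+-\theta^-)}$ is thus the overlap between two replicas of one gauge glass. The distribution of this overlap is an autocorrelation, so its Fourier transform is nonnegative however frustrated each replica is. It acts as a ferromagnetic interaction, and can only reinforce the clean stiffness $K$.

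\paragraph{Nematic order}-- Choose $c_e=\pm2$ along a path from $r$ to $r'$, according to orientation. Then
\begin{equation}
C_\text{nem}(r,r')\geq\langle\cos(2\phi_r-2\phi_{r'})\rangle^0_{K_s-K_c}.\label{eq.nem}
\end{equation}
Take $v=h=0$. By Eq.~(\ref{eq.clean}), whenever
\begin{equation}
T<\frac{t_d}{4}(K_s-K_c),\label{eq.Tc}
\end{equation}
every sample has long range nematic order in $d=3$, and nematic correlations at least $c/|r-r'|$ in $d=2$. The disorder does not enter Eq.~(\ref{eq.Tc}). For $D\geq5$ this order coexists with the exponential decay (\ref{eq.decay}). In three dimensions we thus obtain a nematic glass with no Bragg peaks, in a regime that the Bragg glass argument cannot reach.

\paragraph{Half vortices}-- Choose $c_e=\pm1$ along a closed loop. The cosine is then $-1$ if the loop encloses an odd number of half vortices, and $+1$ otherwise. For every loop, an odd number is therefore no more likely than odd vorticity in the clean reference system.

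\paragraph{Helicity modulus}-- Take $v=h=0$ and periodic boundaries. Impose a twist by replacing $y_e$ with $y_e+A$ on the links along one axis, and let $Y$ be the sum of $y_e$ over these links. Symmetry gives $\langle Y\rangle=0$, so the second derivative of the free energy per site is
\begin{equation}
\rho=K_s-\frac{K_s^2}{NT}\langle Y^2\rangle .
\end{equation}
Expanding Eq.~(\ref{eq.main}) for small $c_e$ gives $\langle Y^2\rangle\leq\langle Y^2\rangle_K^0$. With $\rho^0$ the helicity modulus of the reference system,
\begin{equation}
0\leq K_s-\rho\leq\frac{K_s^2}{K^2}\,(K-\rho^0).
\end{equation}
The loss of stiffness in any sample is controlled by the thermal loss in a clean XY model.

\paragraph{The threshold}-- At $K_s=K_c$ and $v=h=0$ the replicas decouple, and
\begin{equation}
C_\text{nem}(r,r')=\big|\langle e^{i(\theta_r^+-\theta^+_{r'})}\rangle\big|^2 .
\end{equation}
Nematic order on this line is exactly the Edwards--Anderson order of a gauge glass. For $K_s<K_c$ even $C_\text{nem}\geq0$ can fail, as the plaquette of Sec.~\ref{sec.zero} shows.

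Ref.~\onlinecite{ms} treats dislocations in 2d by replacing the random field with a random force whose variance grows logarithmically with scale. The resulting estimates for single and double dislocations cross at $K_s=K_c$, so this value is implicit there. Those estimates concern the first defect to appear, and they neglect interactions between defects. Since Eq.~(\ref{eq.main}) holds for every $f$, it covers the same effective model at all scales, with all interactions included and with no restriction to weak disorder.

\section{Pinning and time reversal}
\label{sec.pin}

Replacing a random field by a random force is an approximation. We now keep the random field and set $h=0$. Let $n$ be the number of half-vortex plaquettes per site.

\emph{In the standard ensemble, suppose that $v>0$, or that $K_s<K_c$ and $D>0$. Then there is an $n_0>0$ such that, with probability tending to one as $L\to\infty$, every ground state has}
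\begin{equation}
n\geq n_0 .\label{eq.lower}
\end{equation}
\emph{In the second case $n_0$ can be kept fixed as $v\to0$.}

The proof, in Appendix~\ref{app.rare}, is a rare region argument of the Griffiths type\cite{griffiths}. Somewhere in a large sample the pinning phases imitate a single dislocation over a distance $R$. The stripes can follow them at a cost of order $(K_s+K_c)\ln R$, which includes the half vortex. To avoid the half vortex they must slip along a line, at a cost linear in $R$. For large $R$ the half vortex is cheaper, whatever the value of $K_s/K_c$.

A state with a half vortex has $y\neq0$. In a PDW it carries spontaneous currents, and in an SDW it is not collinear. The exact time reversal symmetry predicted in Ref.~\onlinecite{ms} for weak disorder therefore does not hold at $T=0$. On this point our result agrees with Refs.~\onlinecite{bfk,bfkt}. It does not imply that the half vortices are unbound.

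For $K_s>K_c$ weak pinning produces few of them. Rotate $\phi\to\phi+\gamma$ in a ground state, which leaves it a ground state. Apply Eq.~(\ref{eq.id}), use $H\leq H^\pm$, and average over $\gamma$. This gives
\begin{equation}
\frac{K_s-K_c}{2}\sum_ey_e^2\leq v\sum_r\cos(2\theta_r-\alpha_r)\leq vN .
\end{equation}
The four links of a half-vortex plaquette have $\sum y_e^2\geq\pi^2/4$, and each link belongs to at most $2(d-1)$ plaquettes. Hence, for every $f$ and $\alpha$,
\begin{equation}
n\leq\frac{16(d-1)}{\pi^2}\,\frac{v}{K_s-K_c}.\label{eq.upper}
\end{equation}
At any fixed $D>0$, the density of half vortices thus vanishes as $v\to0$ if $K_s>K_c$, and stays bounded away from zero if $K_s<K_c$.

Finally, pinning of any strength is compatible with spontaneous breaking of the continuous symmetry. \emph{There are numerical constants $c_1,c_2>0$ such that in $d=3$, for $h=0$, $K_c\leq c_1T$ and $K_s>c_2T$, Eq.~(\ref{eq.main}) holds with $K=K_s-c_2T$ for all $v$, $f$ and $\alpha$.} This is proved in Appendix~\ref{app.pin}. Every sample then has long range nematic order for
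\begin{equation}
\frac{K_c}{c_1}\leq T<\frac{K_s}{c_2+4/t_3}.\label{eq.window}
\end{equation}
The window is nonempty for large $K_s/K_c$. In it the stripe positions fluctuate strongly, and the argument does not extend to $T\ll K_c$.

\section{Discussion}

The two components of the impurity potential play different roles. For $K_s>K_c$, the long wavelength component can destroy the density wave completely and still create no half vortex in the ground state. Only the component near $2\vect Q$ can do so. A charged impurity at a distance $z$ from a striped layer has this component suppressed by $e^{-2Qz}$, so systems with remote dopants come closest to the limit solved here.

Spontaneous $hc/4e$ vortices have been proposed as a way to distinguish the PDW glass from a fully disordered glass in La$_{2-x}$Ba$_x$CuO$_4$\cite{ms}. By Eq.~(\ref{eq.lower}), some occur in the ground state for all values of the stiffnesses. Their presence alone is then not decisive, although our lower bound on their density is extremely small at weak pinning. The two regimes differ sharply in how this density depends on $v$.

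Three questions remain open. The first is whether nematic order persists for $h=0$ and $v>0$ at low temperature, where the frozen half vortices interact at long range. The second is whether the moments have Edwards--Anderson order at $T>0$ in three dimensions, since we have established freezing only in the ground state. The third is the extension to Heisenberg spins, for which the decomposition (\ref{eq.replica}) is not available.

\appendix

\section{Decay of density wave correlations}\label{app.decay}

Thermal averages of the angles depend on $f_e$ only modulo $2\pi$. The density of $f_e$ on the circle is
\begin{equation}
\frac1{2\pi}\Big(1+2\sum_{m\geq1}e^{-m^2D/2}\cos mf\Big)\geq\frac{1-\epsilon}{2\pi},
\end{equation}
where $\epsilon=2\sum_{m\geq1}e^{-m^2D/2}$. We may therefore generate the forces by declaring each link open with probability $\epsilon$, drawing $f_e$ uniformly on closed links, and drawing it from the remaining distribution on open links.

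Fix the open links, and suppose that $r'$ is not in the open cluster of $r$. Shift $\theta$ by $\pi$ on that cluster, and shift $f_e$ by the compensating $\pm\pi$ on the links leaving it. These links are closed, so the conditional distribution of the disorder is unchanged. The energy is also unchanged, while $C_{\vect Q}(r,r')$ changes sign. Its conditional average is thus zero.

It follows that $|\overline{C_{\vect Q}}|$ is at most the probability of an open path from $r$ to $r'$. Counting self-avoiding paths gives
\begin{equation}
|\overline{C_{\vect Q}(r,r')}|\leq\sum_{m\geq|r-r'|}2d(2d-1)^{m-1}\epsilon^m .
\end{equation}
For $D\geq5$ we have $\epsilon<0.17<1/5$, which proves Eq.~(\ref{eq.decay}). For the CDW one shifts $\theta$ by $\pi/2$ and $\alpha$ by $\pi$ on the cluster.

\section{Comparison with the clean system}\label{app.main}

\paragraph{Configuration space}-- Let $\Gamma$ be the additive group of real link fields whose circulation around every closed loop is a multiple of $2\pi$. Fix a spanning tree. An element of $\Gamma$ is specified by its $N-1$ values on the tree and by one integer circulation for each of the $m$ remaining links. These linear coordinates identify $\Gamma$ with $\mathbb R^{N-1}\times\mathbb Z^m$. We write $\int_\Gamma$ for the corresponding integral and sum. A bounded even real function $G$ on $\Gamma$ is \emph{positive definite} if
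\begin{equation}
\int_\Gamma ds\int_\Gamma dt\,F(s)F(t)G(s-t)\geq0
\end{equation}
for all real integrable $F$.

The parity constraint says exactly that $a+b$ and $a-b$ are arbitrary even integers. The map from $(\theta_r,\phi_r)$ to $(\theta_r^+,\theta_r^-)$ modulo $2\pi$ is two-to-one with constant Jacobian. Up to a constant, the sum over configurations is therefore an integral over independent $x^+,x^-\in\Gamma$ and over the two angles $\theta^\pm$ at one fixed site.

Put $u=x^+-x^-=2y$ and $S(u)=\frac{\beta K}{8}\sum_eu_e^2$. The reference system is the measure $e^{-S(u)}$ on $\Gamma$.

\paragraph{Integrating out the stripes}-- Up to a constant, the Boltzmann weight of a site is
\begin{equation}
\exp\big\{\beta(h+v)\,\chi^+\chi^-+\beta(h-v)\,\sigma^+\sigma^-\big\},
\end{equation}
where $\chi^\pm=\cos(\theta_r^\pm-\alpha_r/2)$ and $\sigma^\pm=\sin(\theta_r^\pm-\alpha_r/2)$. For $h\geq v$ its power series has nonnegative coefficients, and each term is a function of $\theta_r^+$ times the same function of $\theta_r^-$. We expand on all sites, use Eq.~(\ref{eq.replica}), and integrate over the two angles at the fixed site. The weight of $(x^+,x^-)$ becomes
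\begin{equation}
e^{-S(u)}\sum_\nu\lambda_\nu w_\nu(x^+)w_\nu(x^-),\qquad\lambda_\nu\geq0,
\end{equation}
with real functions $w_\nu$. The series is absolutely dominated by a Gaussian in $x^\pm$, so we may integrate term by term. The weight of $u$ is $e^{-S(u)}G(u)$, with
\begin{equation}
G(u)=\sum_\nu\lambda_\nu\int_\Gamma dx\,w_\nu(x+u)w_\nu(x).
\end{equation}
This function is bounded and even. It is positive definite because
\begin{multline}
\int\!\!\int ds\,dt\,F(s)F(t)G(s-t)\\
=\sum_\nu\lambda_\nu\int dx\Big[\int ds\,F(s)w_\nu(x+s)\Big]^2 .
\end{multline}
All the disorder is contained in $G$.

\paragraph{The inequality}-- Write $\ell(u)=\sum_ec_ey_e$. The left side of Eq.~(\ref{eq.main}) is $\langle G\cos\ell\rangle_K^0/\langle G\rangle^0_K$. It remains to show that, for positive definite $G$,
\begin{equation}
\langle G\cos\ell\rangle_K^0\geq\langle G\rangle_K^0\langle\cos\ell\rangle_K^0 .\label{eq.gin}
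\end{equation}
This is a form of Ginibre's inequality\cite{ginibre}. We include the proof, which uses the coset decomposition of Regev and Stephens-Davidowitz for Gaussians on lattices\cite{rsd}. (Ginibre's inequality has been applied to a different class of strongly disordered XY models in Ref.~\onlinecite{yc}.)

The difference of the two sides of Eq.~(\ref{eq.gin}) is a positive multiple of
\begin{multline}
I=\int_\Gamma du\int_\Gamma du'\,e^{-S(u)-S(u')}[G(u)-G(u')]\\
\times[\cos\ell(u)-\cos\ell(u')].
\end{multline}
Set $u=s+t$ and $u'=s-t$. Then $s$ and $t$ range independently over a common coset $\Gamma_\tau=\mathbb R^{N-1}\times(\mathbb Z^m+\tau/2)$, and we sum over $\tau\in\{0,1\}^m$. The Jacobian is $2^{N-1}$. We have $S(u)+S(u')=2S(s)+2S(t)$, and the difference of cosines is $-2\sin\ell(s)\sin\ell(t)$. With $F(s)=e^{-2S(s)}\sin\ell(s)$,
\begin{align}
I&=2^N\sum_\tau\iint_{\Gamma_\tau}F(s)F(t)[G(s-t)-G(s+t)]\nonumber\\
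&=2^{N+1}\sum_\tau\iint_{\Gamma_\tau}F(s)F(t)G(s-t).
\end{align}
The second line uses $t\to-t$, which preserves $\Gamma_\tau$ and reverses the sign of $F(t)$. A common translation of $s$ and $t$ turns each integral into one over $\Gamma$, which is nonnegative. This proves Eqs.~(\ref{eq.gin}) and (\ref{eq.main}).

\section{Half vortices from rare regions}\label{app.rare}

Here $h=0$. For an isolated box $B$, let $E(B)$ be the ground state energy and $E'(B)$ the lowest energy without half vortices. Put $\delta(B)=E'(B)-E(B)$. Shifting $a_e$ or $b_e$ by two changes no parity, so both minimizers have $|x_e-f_e|\leq\pi$ and $|y_e|\leq\pi$. Hence $\delta(B)$ is continuous in $f$ and $\alpha$.

\paragraph{From one cell to a nonzero density}-- Suppose that some disorder pattern on a cell $B$ has $\delta(B)>0$. Build a block $\mathcal B$ of $M^d$ cells by repeated mirror reflection, with $f=0$ on the links between cells. These links join a site to its mirror image, so the reflected ground state costs nothing on them. Thus $E(\mathcal B)\leq M^dE(B)$. All terms of $H$ are nonnegative, so $E'(\mathcal B)\geq M^dE'(B)$. Therefore $\delta(\mathcal B)\geq M^d\delta(B)$.

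The number $|\partial\mathcal B|$ of links leaving the block is of order $M^{d-1}$. We fix $M$ so large that
\begin{equation}
\delta(\mathcal B)>\frac{\pi^2}{2}(K_c+K_s)\,|\partial\mathcal B| .\label{eq.block}
\end{equation}
Every ground state of the sample has a half vortex in any block obeying Eq.~(\ref{eq.block}). Otherwise we could replace the configuration in the block by the ground state of the isolated block, and choose even $a_e,b_e$ on the links leaving it so that $|x_e-f_e|,|y_e|\leq\pi$. This would lower the energy.

By continuity, Eq.~(\ref{eq.block}) holds in a neighborhood of the reflected pattern. If the pattern lies in the support of the ensemble, this neighborhood has probability $P_0>0$. Disjoint blocks are independent, so the law of large numbers gives Eq.~(\ref{eq.lower}) with $n_0=P_0/(2|\mathcal B|)$, where $|\mathcal B|$ is the number of sites in a block.

It remains to find a cell. A planar one suffices in every dimension.

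\paragraph{The case $K_s<K_c$, $D>0$}-- The plaquette of Sec.~\ref{sec.zero} has $\delta\geq\pi^2(K_c-K_s)/8$. Pinning changes $\delta(\mathcal B)$ by at most $2v|\mathcal B|$. A neighborhood in which Eq.~(\ref{eq.block}) holds with a fixed margin at $v=0$ therefore works for all small $v$.

\paragraph{The case $v>0$}-- Take a square of $2R\times2R$ sites with $f=0$, and let $\alpha_r\in[0,2\pi)$ be the polar angle about its center. The sites form concentric square rings $j=1,\dots,R$. Let $\omega_e$ be the signed angle that link $e$ subtends at the center, so that $|\omega_e|\leq\pi/2$.

The configuration $\theta=\phi=\alpha/2$, with $x_e=y_e=\omega_e/2$, is allowed and has no pinning energy. At most $16j$ links lie in ring $j$ or join it to ring $j+1$, and each has $|\omega_e|\leq2/j$. Hence
\begin{equation}
E(B)\leq8(K_c+K_s)(1+\ln R).
\end{equation}

Now take any configuration without half vortices. Let $\eta_r\in[-\pi/2,\pi/2)$ equal $\theta_r-\alpha_r/2$ modulo $\pi$. Then
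\begin{equation}
x_e=\eta_{r'}-\eta_r+\omega_e/2+\pi l_e
\end{equation}
with integer $l_e$. Around each ring $\sum x_e$ is a multiple of $2\pi$, while $\sum\omega_e/2=\pi$. Some link of the ring thus has $l_e\neq0$, and on that link
\begin{equation}
|x_e|+|\eta_r|+|\eta_{r'}|\geq3\pi/4 .
\end{equation}
One of the three terms is at least $\pi/4$. This costs at least $\pi^2K_c/32$ in elastic energy or $v$ in pinning energy. The rings are disjoint, so
\begin{equation}
E'(B)\geq R\min(\pi^2K_c/32,\,v).
\end{equation}
For large $R$ we obtain $\delta(B)>0$, as required.

\section{Arbitrary pinning in 3d}\label{app.pin}

Let $d=3$ and $h=0$. We show that, after part of the spin stiffness is set aside, the stripes again contribute a positive definite factor. Poisson summation over the $a_e$ and integration over $\theta$ give, up to a constant, the weight $e^{-\beta K_s|y|^2/2}\,W$, with
\begin{align}
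W&=\sum_kz(k)(-1)^{k\cdot b},\\
z(k)&=e^{-|k|^2/(2\beta K_c)-ik\cdot f}\prod_r\mu_r\big((\text{div}\,k)_r\big).
\end{align}
Here $k$ runs over integer link fields, $|\cdot|^2$ is the sum of squares, and $\mu_r(m)$ is the average of $e^{-im\theta}$ with weight $e^{\beta v\cos(2\theta-\alpha_r)}$. For any $v$ we have $|\mu_r|\leq1$, $\mu_r(0)=1$, and $\mu_r(m)=0$ for odd $m$. Only fields $k$ of even divergence contribute, so $W$ depends on $b$ only through its plaquette circulations $q$.

The circulation of $y$ is $-\pi q$, so $\pi^2|q|^2\leq16|y|^2$. For a constant $\lambda$ fixed below, put $c_1=1/(2\lambda)$ and $c_2=32\lambda/\pi^2$. With $K=K_s-c_2T$ the weight is $e^{-S}G$, where
\begin{equation}
G=e^{-(c_2|y|^2/2-\lambda|q|^2)}\times e^{-\lambda|q|^2}W(q).
\end{equation}
The first factor is a Gaussian with a nonnegative quadratic form, and so is positive definite. Products of positive definite functions are positive definite. By Eq.~(\ref{eq.gin}) it is enough to show that the second factor has a positive Fourier transform,
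\begin{equation}
\Xi(A)=\sum_{k,q}z(k)\,e^{-\lambda|q|^2+iA\cdot q}\,(-1)^{k\cdot b}>0,
\end{equation}
for every real plaquette field $A$. In a box, the allowed $q$ are the integer fields with zero flux out of every cube.

We use Ueltschi's form of the Koteck\'y--Preiss criterion (Theorem~1 of Ref.~\onlinecite{ueltschi}). Consider a gas of polymers $X$ with complex activities $z_X$ and symmetric pair factors $1+\zeta_{XY}$ of modulus at most one. Suppose there are numbers $n_X\geq0$ with $\sum_X|z_X|e^{n_X}<\infty$ and
\begin{equation}
\sum_Y|z_Y|\,|\zeta_{XY}|\,e^{n_Y}\leq n_X\quad\text{for all }X .\label{eq.kp}
\end{equation}
Then the partition function is the exponential of a convergent series, and in particular is nonzero.

Our polymers are the connected components of $k$ and of $q$. Links are adjacent if they share a site, and plaquettes if they lie on a common cube. Each component separately obeys the constraint on its divergence or flux, and the weights factorize. Two polymers of the same type have pair factor zero if they overlap or are adjacent, and one otherwise. Two of different types have pair factor $(-1)^{k\cdot b}$. Let $n_X$ be $|k|^2$ or $|q|^2$. For $K_c\leq c_1T$ we have $|z_X|\leq e^{-\lambda n_X}$.

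If $\zeta_{XY}\neq0$, then $Y$ lies within a distance $Cn_Y$ of $X$, where $C$ denotes a numerical constant. This is clear for polymers of the same type. For different types, the odd links of $k$ form a cycle modulo two, and the pair factor is the parity of the flux of $q$ through any surface it bounds. There are two cases.
\begin{itemize}
\item If $Y$ is the link field, the cycle bounds a surface in the smallest box containing $Y$. Then $X$ must meet that box.
\item If $Y$ is the plaquette field, consider the smallest box containing it. If this box touches two opposite faces of the sample, then $L\leq Cn_Y$ and the claim is trivial. Otherwise its complement in the sample is simply connected. A cycle in the complement bounds a surface there, which carries no flux. Again $X$ must meet the box.
\end{itemize}

A polymer $X$ has at most $4n_X$ sites, and at most $C^j$ polymers with $n_Y=j$ contain a given site. Since $|\zeta_{XY}|\leq2$, the left side of Eq.~(\ref{eq.kp}) is at most
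\begin{equation}
8n_X\sum_{j\geq1}(Cj)^3C^je^{-(\lambda-1)j}.
\end{equation}
This is below $n_X$ for a large enough numerical $\lambda$, and the summability condition then holds as well.

Thus $\Xi(A)\neq0$. The same is true when all activities are multiplied by $s\in[0,1]$. The resulting function is continuous in $s$, is real by the symmetry $(k,q)\to(-k,-q)$, and equals one at $s=0$. It is therefore positive at $s=1$, which completes the proof.

\end{document}
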